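\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbf P}
\newcommand{\M}{\mathrm M}
\newcommand{\V}{\mathrm V}
\newcommand{\W}{\mathrm W}
\newcommand{\N}{\mathrm N}
\newcommand{\B}{\mathrm B}
\newcommand{\size}{\operatorname{size}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Optimal sparse domination of variational Carleson operators]
{Optimal pointwise sparse domination of variational Carleson operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20. Secondary: 42A20, 42B25, 46E30}
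\keywords{Sparse operators, $\Phi$-variation, partial Fourier integrals,
rearrangement invariant spaces}

\begin{document}

\begin{abstract}
Di Plinio, Do and Uraltsev dominated the dual form of the $r$-variation Carleson
operator by a sparse form with $L^p$ averages, $p>r'$. We find all rearrangement
invariant averages for which a pointwise sparse bound holds, and we do so for the
$\Phi$-variation attached to any doubling Young function $\Phi$. Such averages exist
exactly when $\int_0^1\Phi(t)t^{-3}\,dt<\infty$, and the smallest one is an explicit
Orlicz average. For $\Phi(t)=t^r$ it is the $L^{r'}$ average, and the constant is
$O(r+(r-2)^{-1/2})$. The same average controls the stronger $\ell^{r,q}$-variation if
and only if $q>r'$. For an arbitrary symmetric variation norm, pointwise sparse
domination is equivalent to almost everywhere finiteness.
\end{abstract}
\maketitle

\section{Introduction and main results}

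A sparse bound estimates a singular operator by a sum of local averages of its input.
Its strength depends on how small the averages are, and on whether it holds pointwise
or only against a test function. Calder\'on--Zygmund operators are dominated pointwise
with $L^1$ averages; see Lacey \cite{La}, Lerner \cite{Le} and the references there.
For Carleson's operator one may use $L^p$ averages with any $p>1$ \cite{DL,Le}, and
Di Plinio and Fragkos \cite{DF} showed that the constant for the dual form is $O(p')$.

This article concerns the variational versions of Carleson's operator. Write
$e_\xi(x)=e^{2\pi i\xi x}$ and $S_\tau f(x)=\int_\tau\widehat f(\xi)e_\xi(x)\,d\xi$ for
a bounded interval $\tau=[a,b)$. A norm $X$ on finite sequences is \emph{symmetric} if
it depends only on the decreasing rearrangement $(d_j^*)$ of $(|d_j|)$. For
$f\in L^1(\R)$ set
\[
C_Xf(x)=\sup\big\|\big(S_{\tau_j}f(x)\big)_j\big\|_X,
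\]
where the supremum is over finite families of disjoint intervals $\tau_j$. The choice
$X=\ell^r$ gives the $r$-variation Carleson operator $C_r$. For $2<r<\infty$, Oberlin,
Seeger, Tao, Thiele and Wright \cite{OSTTW} proved that $C_r$ is bounded on $L^p$
exactly when $r'<p<\infty$, and that it maps $L^{r',1}$ to $L^{r',\infty}$. Using the
embeddings of \cite{Ur}, Di Plinio, Do and Uraltsev \cite[Theorem 1]{DDU} obtained
\begin{equation}\label{ddu}
|\av{C_rf,g}|\le K\sum_{I\in\mathcal S}|I|\av f_{I,p}\av g_{I,1},\qquad p>r',
\end{equation}
with a sparse collection $\mathcal S$ depending on $f$ and $g$. Benea and Muscalu
\cite{BM} gave another proof and vector-valued extensions. In \cite{DDU} the exponent
$p=r'$ is left open, and the pointwise method of \cite{Le} is set aside because of the
nonlocal part of $C_r$.

We determine exactly which averages give a pointwise sparse bound, both for $C_r$ and
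for the variations of L.~C.~Young. To state the results we need some notation. A
collection $\mathcal S$ of intervals is \emph{$\eta$-sparse} if there are disjoint sets
$E_I\subset I$, $I\in\mathcal S$, with $|E_I|\ge\eta|I|$. The letter $Y$ denotes a
rearrangement invariant Banach function space on $(0,1)$, as in \cite{BS}; its elements
are extended by zero to $\R$. If $I$ has left endpoint $a$, put
$\av f_{I,Y}=\|f(a+|I|\,\cdot)\|_Y$. We write $\av f_{I,p}$ and $\av f_{I,\Psi}$ when
$Y$ is $L^p$ or an Orlicz space $L^\Psi$ with its Luxemburg norm. We say that $C_X$ has
a \emph{$Y$-sparse bound} if there are $K,\eta>0$ such that, for every interval $Q$ and
every bounded $f$ supported in $3Q$, some $\eta$-sparse collection $\mathcal S$ of
subintervals of $3Q$ satisfies
\begin{equation}\label{sparse}
C_Xf\le K\sum_{I\in\mathcal S}\av f_{I,Y}\one_I\qquad\text{a.e.\ on }Q.
\end{equation}

A \emph{gauge} is a convex function $\Phi:[0,\infty)\to[0,\infty)$ which vanishes
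exactly at $0$. Let $C_\Phi$ be the operator $C_X$ for the norm
$\inf\{\lambda:\sum_j\Phi(|d_j|/\lambda)\le1\}$, and define
\begin{equation}\label{Psi}
\Psi(h)=\int_0^\infty\frac{h^2}{h+t/\Phi(t)}\,\frac{dt}{t^2},\qquad h\ge0.
\end{equation}
The function $\Psi$ is convex. It is finite if
\begin{equation}\label{dini}
\int_0^1\frac{\Phi(t)}{t^3}\,dt<\infty,
\end{equation}
and otherwise it is infinite on $(0,\infty)$.

\begin{theorem}\label{thmmain}
Let $\Phi$ be a gauge with $\Phi(2t)\le2^r\Phi(t)$ for all $t$, where $r<\infty$. The
following are equivalent:
\begin{itemize}
\item[(i)] $C_\Phi$ has a $Y$-sparse bound;
\item[(ii)] $C_\Phi f<\infty$ a.e.\ on $(0,1)$ for every $f\in Y$;
\item[(iii)] \eqref{dini} holds and $Y\subset L^\Psi$.
\end{itemize}
If \eqref{dini} holds, then for every bounded compactly supported $f$ there is a
$\frac16$-sparse collection $\mathcal S$ such that, with an absolute constant $C$,
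\begin{equation}\label{mainbound}
C_\Phi f\le Cr\sum_{I\in\mathcal S}\av f_{I,\Psi}\one_I\qquad\text{a.e.\ on }\R.
\end{equation}
\end{theorem}

For $\Phi(t)=t^r$, $r>2$, one computes
$\Psi(h)=\frac{\pi/(r-1)}{\sin(\pi/(r-1))}\,h^{r'}$. Thus
\begin{equation}\label{power}
C_rf\le C\Big(r+\frac1{\sqrt{r-2}}\Big)\sum_{I\in\mathcal S}\av f_{I,r'}\one_I .
\end{equation}
This special case gives \eqref{ddu} for all $p\ge r'$, with $\mathcal S$ independent of
$g$ and $p$. Taking $r=p'$, it also gives the bound of \cite{DF} for $p$ near $1$. By
(iii), $L^{r'}$ can only be replaced in \eqref{power} by spaces contained in it. For
instance, $L^{r',s}$ is excluded for every $s>r'$. The order $(r-2)^{-1/2}$ is sharp as
$r\to2$, see Remark \ref{remtwo}. Together with the weighted bound for sparse forms
\cite[Section 6]{BFP}, \eqref{power} yields
\[
\|C_r\|_{L^q(w)\to L^q(w)}\le C_{q,r}[w]_{A_{q/r'}}^{\max\{1,1/(q-r')\}},
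\qquad r'<q<\infty,
\]
which makes \cite[Theorem 2(ii)]{DDU} explicit.

Theorem \ref{thmmain} also describes what happens beyond the two thresholds $p=r'$ and
$r=2$. The table lists $\Phi$ near zero and $\Psi$ near infinity, up to constants.
\[
\begin{array}{l|l}
\text{gauge }\Phi(t)&\text{optimal average }\Psi(h)\\ \hline
t^r(\log\frac1t)^{-a},\quad r>2,\ a\in\R&h^{r'}(\log h)^{-a/(r-1)}\\
t^2(\log\frac1t)^{-a},\quad a>1&h^2(\log h)^{1-a}\\
t^2(\log\frac1t)^{-a},\quad a\le1&\text{none, not even }L^\infty
\end{array}
\]

One may instead keep the right side of \eqref{power} and enlarge the left side. For
$1\le q\le r$, let $C_{r,q}$ correspond to the Lorentz norm
$(\sum_jj^{q/r-1}(d_j^*)^q)^{1/q}$. Then $C_{r,r}=C_r$, and the norm becomes stronger
as $q$ decreases.

\begin{theorem}\label{thmlor}
Let $2<r<\infty$ and $1\le q\le r$. Then $C_{r,q}$ has an $L^{r'}$-sparse bound if and
only if $q>r'$.
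\end{theorem}

The equivalence of (i) and (ii) needs no hypothesis on the variation norm.

\begin{theorem}\label{thmgen}
Let $X$ be any symmetric norm. Then $C_X$ has a $Y$-sparse bound if and only if
$C_Xf<\infty$ a.e.\ on $(0,1)$ for every $f\in Y$.
\end{theorem}

The doubling hypothesis cannot be removed from Theorem \ref{thmmain}. If $\Phi(t)/t^s$
is nondecreasing for some $s>2$, an $L^\Psi$-sparse bound forces $\Phi$ to be doubling
near zero, see Remark \ref{remdoub}. We do not identify the admissible spaces for
non-doubling gauges, and we do not know whether the factor $r$ in \eqref{power} is
optimal. By Theorem \ref{thmgen}, the limiting case $X=\ell^\infty$ is the open problem
of finding the spaces near $L^1$ on which partial Fourier sums are almost everywhere
bounded. For that problem see \cite{An,Ko} and the preprint \cite{OA}.

In Section \ref{secred} we derive weak type bounds from a single inequality for
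truncated variations, Proposition \ref{propmain}, and reduce that inequality to wave
packet sums. These are estimated in Sections \ref{secloc} and \ref{secpf}. The model sums
and the tree selection are adapted from Lacey and Thiele \cite{LT}, and trees are
compared with martingales as in \cite{JSW,OSTTW}. Selecting trees by a truncated energy
allows us to treat all trees of large size at once, with no logarithmic loss. For trees
of small size we sum exponential tail bounds over the tops, a device that goes back to
Carleson and Hunt and is also used by Fragkos and Krause \cite{FK}. In Section
\ref{secsparse} we show that the nonlocal part of $C_X$ is controlled by $C_X$ itself.
We then run the iteration of \cite{La,Le}, in the grid-free form of \cite{DDU}. Section
\ref{secnec} proves the necessity statements.

Throughout, $\M$ is the uncentered Hardy--Littlewood maximal operator. The constants
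$c,C>0$, and those implied by $\lesssim$, are absolute unless stated otherwise.

\section{Reduction to wave packet sums}\label{secred}

In Sections \ref{secred}--\ref{secpf}, $f$ is bounded and compactly supported. Let
$\N_\lambda f(x)$ be the largest number of disjoint intervals $\tau$ with
$|S_\tau f(x)|>\lambda$. We work with the truncated variation (cf.\ \cite{Lo})
\[
\V_\lambda f(x)=\sup\sum_j\big(|S_{\tau_j}f(x)|-\lambda\big)_+,
\]
with the same supremum as in $C_X$. Rational endpoints suffice, by continuity. The
triangle inequality gives
\begin{equation}\label{subadd}
\lambda\,\N_{\Lambda}\Big(\sum_if_i\Big)\le\sum_i\V_{\sigma_i}f_i
\qquad\text{if }\ \Lambda\ge\lambda+\sum_i\sigma_i .
\end{equation}

\begin{proposition}\label{propmain}
There is $c_0\in(0,1)$ such that, for all $\lambda>0$ and $f\neq0$,
\[
\int_\R\V_\lambda f\;\exp\Big(\frac{c_0\lambda}{\M f}\Big)\lesssim\frac{\|f\|_2^2}\lambda .
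\]
\end{proposition}

We first record the two consequences that we need.

\begin{lemma}\label{lemweak}
If $\Phi$ is as in Theorem \ref{thmmain} and satisfies \eqref{dini}, then
\begin{equation}\label{weakPhi}
|\{C_\Phi f>Cr\}|\le\int_\R\Psi(|f|).
\end{equation}
If $r>2$ and $r'<q<r$, then $|\{C_{r,q}f>1\}|\le C(r,q)\int_\R|f|^{r'}$.
\end{lemma}

\begin{proof}
The parameters $\lambda,\mu$ range over $2^\Z$. The function $h(t)=t/\Phi(t)$ is
nonincreasing, and tends to infinity as $t\to0$ by \eqref{dini}. Splitting \eqref{Psi}
into the intervals $[\lambda,2\lambda]$ shows that
\begin{equation}\label{discr}
\sum_\lambda\min\Big\{\frac{s^2\Phi(\lambda)}{\lambda^2},\frac s\lambda\Big\}\lesssim\Psi(s).
\end{equation}
Put $g_\lambda=f\one_{\{|f|\le h(\lambda)\}}$ and
$f_\mu=f\one_{\{h(\mu)<|f|\le h(\mu/2)\}}$, so that
$f=g_\lambda+\sum_{\mu\le\lambda}f_\mu$. Let $\Omega=\bigcup_\mu\{\M f_\mu>\mu\}$. By the
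maximal theorem and \eqref{discr},
\begin{equation}\label{budget}
|\Omega|\lesssim\sum_\mu\frac{\|f_\mu\|_1}\mu\lesssim\int\Psi(|f|),\qquad
\sum_\lambda\frac{\Phi(\lambda)}{\lambda^2}\|g_\lambda\|_2^2\lesssim\int\Psi(|f|).
\end{equation}
Let $K=2r/c_0$. By \eqref{subadd},
\[
\lambda\,\N_{6K\lambda}f\le\V_\lambda g_\lambda+\sum_{\mu\le\lambda}\V_{K\sqrt{\lambda\mu}}f_\mu .
\]
Doubling gives $\Phi(\lambda)\|f_\mu\|_2^2\le\mu(2\lambda/\mu)^r\|f_\mu\|_1$ for
$\mu\le\lambda$. So Proposition \ref{propmain} yields
\[
\frac{\Phi(\lambda)}\lambda\int_{\Omega^c}\V_{K\sqrt{\lambda\mu}}f_\mu
\lesssim\Big(\frac{2\lambda}\mu\,e^{-2\sqrt{\lambda/\mu}}\Big)^r\frac{\|f_\mu\|_1}\lambda
\le\frac{\|f_\mu\|_1}\lambda .
\]
Apply the proposition to $g_\lambda$ as well, sum, and use \eqref{budget}. This gives
\[
\int_{\Omega^c}\sum_\lambda\Phi(\lambda)\N_{6K\lambda}f\lesssim\int\Psi(|f|).
\]
The integrand on the left exceeds $1$ where $C_\Phi f>12K$, because
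$\Phi(\frac d{12K})\le\sum_{\lambda<d/(6K)}\Phi(\lambda)$. This proves \eqref{weakPhi} up
to an absolute factor on the right. That factor is removed by rescaling $f$, since $\Psi$
is convex.

For the second claim take $\Phi(t)=t^r$ and $a=q/r$, and let constants depend on $r,q$.
The weak type $(1,1)$ of $\M$ gives $\int e^{-\sigma/\M g}\lesssim\|g\|_1/\sigma$. Hence,
by H\"older's inequality and Proposition \ref{propmain},
\[
\int(\V_\sigma g)^a\exp\Big(\frac{ac_0\sigma}{2\M g}\Big)
\lesssim\Big(\frac{\|g\|_2^2}\sigma\Big)^a\Big(\frac{\|g\|_1}\sigma\Big)^{1-a}
\le\|g\|_\infty^a\frac{\|g\|_1}\sigma .
\]
Fix $0<\varepsilon<\min\{1,q/r'-1\}$. Use the last display with $g=f_\mu$, for which
$\|g\|_\infty\lesssim\mu^{1-r}$, and with
$\sigma=\sigma(\lambda,\mu)=\lambda\min\{\lambda/\mu,\mu/\lambda\}^\varepsilon$. We get
\[
\int_{\Omega^c}(\lambda^{r-1}\V_\sigma f_\mu)^a\lesssim\frac{\|f_\mu\|_1}\mu\cdot
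\begin{cases}(\lambda/\mu)^{q/r'-1-\varepsilon},&\lambda\le\mu,\\
(\lambda/\mu)^{q/r'}e^{-c(\lambda/\mu)^{1-\varepsilon}},&\lambda>\mu.\end{cases}
\]
The sum over $\lambda,\mu$ is $\lesssim\int|f|^{r'}$. Finally
$\sum_\mu\sigma(\lambda,\mu)\lesssim\lambda$, so \eqref{subadd} gives
\[
(C_{r,q}f)^q\lesssim\sum_\lambda(\lambda^r\N_{C\lambda}f)^a
\le\sum_{\lambda,\mu}(\lambda^{r-1}\V_\sigma f_\mu)^a.
\]
Chebyshev's inequality and \eqref{budget} finish the proof.
\end{proof}

We turn to the model sums. Fix a translated and dilated dyadic grid $\mathcal D$ of
half-open frequency intervals, and a spatial dyadic grid with the reciprocal lengths.
Write $\omega^-,\omega^+$ for the left and right halves of $\omega\in\mathcal D$. A
\emph{tile} is a product $P=I_P\times\omega_P$ of grid intervals with area one. We write
$P\le P'$ if $I_P\subset I_{P'}$ and $\omega_P\supset\omega_{P'}$. A set of tiles is
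\emph{convex} if it contains every tile lying between two of its elements.

Let $w_I(y)=(1+|y-c(I)|/|I|)^{-10}$, where $c(I)$ is the center of $I$. Let
$\mathcal A(P)$ consist of the functions $\phi$ with $|\phi|\le|I_P|^{-1}w_{I_P}$ whose
Fourier transform vanishes off $\omega_P^+$. Set
\[
c_P=\sup_{\phi\in\mathcal A(P)}|\av{f,\phi}|,\qquad\text{so that }\
c_P\lesssim\inf_{I_P}\M f .
\]
Fix a nonzero $\varphi\ge0$ in $C_c^\infty(\frac12,1)$, to be normalized below. For
$\omega=[\alpha,\alpha+t)$ put $\varphi_\omega(\xi)=\varphi((\xi-\alpha)/t)$ and
$F_\omega=(\varphi_\omega\widehat f)^\vee$. For a set of tiles $\PP$ and $\tau=[a,b)$,
define
\[
R^\PP_\tau(x)=\sum_{\substack{P\in\PP:\ x\in I_P\\ a\in\omega_P^-,\ |\omega_P|\le|\tau|}}
F_{\omega_P}(x),\qquad
\V^\PP_\lambda(x)=\sup\sum_j\big(|R^\PP_{\tau_j}(x)|-\lambda\big)_+ .
\]
The first sum converges absolutely, since $|F_\omega|\lesssim|\omega|\|f\|_1$. The
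intervals $\omega_P^+$ occurring in it are disjoint and contained in $\tau$. Finally, let
$\B^\PP_\lambda(x)$ be the supremum of $\sum c_P$ over all sets of tiles $P\in\PP$ with
$x\in I_P$, $c_P>\lambda$, and pairwise disjoint $\omega_P^+$.

\begin{proposition}\label{propmodel}
For every finite convex $\PP$, $\lambda>0$ and $K\ge0$,
\[
\int_{\{K\M f\le\lambda\}}\big(\V_\lambda^\PP+\B_\lambda^\PP\big)
\lesssim e^{-cK}\frac{\|f\|_2^2}\lambda .
\]
\end{proposition}

\begin{proof}[Deduction of Proposition \ref{propmain}]
By Fatou's lemma, Proposition \ref{propmodel} extends to the set $\PP$ of all tiles. Let
$\mathcal D$ be the usual randomly shifted and dilated grid \cite{Hy}, for which
\[
\E\sum_{\omega\in\mathcal D}G(\omega)
=\frac1{\log2}\int_0^\infty\!\!\int_\R G([\alpha,\alpha+t))\,\frac{d\alpha\,dt}{t^2}.
\]
Then $\E R^\PP_\tau$ is obtained from $f$ by the multiplier $\beta((\xi-a)/|\tau|)$, where
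\[
\beta(s)=\frac{\one_{(0,\infty)}(s)}{\log2}\int_s^\infty\Big(\int_v^{v+1/2}\varphi\Big)\frac{dv}v .
\]
The inner integral, as a function of $v$, belongs to $C_c^\infty(0,1)$. Normalize
$\varphi$ so that $\beta(0+)=1$. Then
\[
\one_{(0,1)}(s)=\beta(s)+\beta(1-s)+\gamma(s),\qquad\gamma\in C_c^\infty(0,1),
\]
which splits $S_\tau f$ into three terms. The second is the conjugate of the first,
formed with $\bar f$ and $[-b,-a)$.

For the third, fix $\varepsilon>0$ smaller than the distance from
$\operatorname{supp}\gamma$ to $\{0,1\}$. Multiply $\gamma((\xi-a)/|\tau|)$ by
$\E\sum_{\varepsilon|\tau|/2<|\omega|\le\varepsilon|\tau|}\varphi_\omega(\xi)$, which
equals the constant $\int\varphi$. In each grid only $O(1)$ intervals $\omega$ contribute.
They lie in $\tau$, and each product is a smooth bump adapted to $\omega^+$. So the third
term at $x$ is at most $C\,\E\sup\{c_P:x\in I_P,\ \omega_P\subset\tau\}$. By Jensen's
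inequality,
\[
\V_{C\lambda}f\lesssim\E\big[\V^\PP_\lambda(f)+\V^\PP_\lambda(\bar f)+\B^\PP_\lambda(f)\big].
\]
Integrate over the sets $\{K\le\lambda/\M f<K+1\}$, $K=0,1,\dots$, and sum. Proposition
\ref{propmain} follows if $c_0$ is small enough.
\end{proof}

\section{Localized wave packet estimates}\label{secloc}

A \emph{tree} is a finite convex set of tiles $T$ with a greatest element $P_T$, together
with a point $\xi_T\in\omega_{P_T}$. Write $I_T=I_{P_T}$ and
$T^\ell=\{P\in T:\xi_T\in\omega_P^-\}$. A tile of $T$ is determined by its spatial
interval, and these intervals are closed under taking dyadic ancestors inside $I_T$. Define
\[
\size(\PP)=\sup_{T\subset\PP}\Big(\frac1{|I_T|}\sum_{P\in T^\ell}c_P^2|I_P|\Big)^{1/2},
\qquad
\mathcal E_\delta(\PP)=\sum_{P\in\PP}c_P\min\{c_P,\delta\}|I_P|,
\]
the supremum being over trees. Trees with one element show that $c_P\le\size(\PP)$ for
$P\in\PP$. The first lemma is standard; we include its proof for completeness.

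\begin{lemma}\label{lemsize}
If $I_P$ meets $\{\M f\le\delta\}$ for every $P\in\PP$, then $\size(\PP)\lesssim\delta$.
\end{lemma}

\begin{proof}
Take $\delta=1$, a tree $T\subset\PP$, and $\phi_P\in\mathcal A(P)$ for $P\in T^\ell$.
Write $I=I_P$ and $\psi_I=e_{-\xi_T}\phi_P$. By its Fourier support, $\psi_I$ has mean
zero and $|\psi_I'|\lesssim|I|^{-2}w_I$. The part of $f$ outside $3I_T$ contributes
$O((|I|/|I_T|)^9)$ to $\av{f,\phi_P}$, which is acceptable. So it suffices to show that
$\sum_I|\av{g,\psi_I}|^2|I|\lesssim|I_T|$ for $g=e_{-\xi_T}f\one_{3I_T}$. Note that
$\|g\|_1\le3|I_T|$.

Let $g=g_0+\sum b_Q$ be the Calder\'on--Zygmund decomposition along the maximal dyadic $Q$
with $3Q\subset\{\M g>1\}$. Then $|g_0|\lesssim1$, $\|b_Q\|_1\lesssim|Q|$ and
$\|g_0\|_2^2+\sum|Q|\lesssim|I_T|$. Functions $\psi_I$ of different scales are orthogonal,
so Schur's test at each scale gives the bound for $g_0$. For each $Q$ and each scale $s$,
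\[
\sum_{|I|=s}|\av{b_Q,\psi_I}|\,|I|\lesssim|Q|\min\{|Q|/s,\ (s/|Q|)^9\}.
\]
Here we use $\int b_Q=0$ if $s\ge|Q|$, and $I\cap3Q=\varnothing$ if $s<|Q|$. Hence
$\sum_I|\av{g-g_0,\psi_I}||I|\lesssim|I_T|$. This suffices, because
$|\av{g-g_0,\psi_I}|\lesssim1$.
\end{proof}

The next lemma is a form of the energy lemma of \cite{LT}. It assumes no upper bound on
the size, and it controls the truncated energy of the selected trees as well as their tops.

\begin{lemma}\label{lemselect}
Let $\PP$ be finite and convex and let $\delta>0$. There is a family $\mathcal T$ of
disjoint trees, with union $\{P\in\PP:P\le P_T\text{ for some }T\in\mathcal T\}$, such
that the rest of $\PP$ is convex and has size at most $\delta$, and
\begin{equation}\label{energy}
\delta^2\sum_{T\in\mathcal T}|I_T|\le\sum_{T\in\mathcal T}\mathcal E_\delta(T^\ell)
\lesssim\|f\|_2^2 .
\end{equation}
Moreover, $\int\B_\delta^\PP\lesssim\delta^{-1}\|f\|_2^2$.
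\end{lemma}

\begin{proof}
To each remaining tile $P_0$ attach the tree $T$ of all remaining $P\le P_0$, with $\xi_T$
the left endpoint of $\omega_{P_0}$. This choice makes $T^\ell$ as large as possible. Among
these trees with $\mathcal E_\delta(T^\ell)>\delta^2|I_T|$, remove one with the largest
$\xi_T$, and repeat as long as possible. Each removal preserves convexity. At the end every
remaining tile has $c_P\le\delta$, so the truncation in $\mathcal E_\delta$ has no effect
and the remaining size is at most $\delta$. The first inequality in \eqref{energy} is clear.

We claim that for $P\in T^\ell$ and $P'\in(T')^\ell$, with $T,T'\in\mathcal T$,
\begin{equation}\label{strong}
\omega_P^+\subsetneq\omega_{P'}^+\quad\Longrightarrow\quad I_{P'}\cap I_T=\varnothing .
\end{equation}
Indeed $\xi_T\in\omega_P\subset\omega_{P'}^+$ and $\xi_{T'}\in\omega_{P'}^-$, so $T$ was
removed before $T'$. If $I_{P'}$ met $I_T$, then $P'\le P_T$, and $P'$ would have been
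removed with $T$. In particular the rectangles $I_P\times\omega_P^+$,
$P\in\bigcup T^\ell$, are disjoint.

Let $\Sigma=\sum_T\mathcal E_\delta(T^\ell)$. Choose $\phi_P\in\mathcal A(P)$ with
$\av{f,\phi_P}\ge c_P/2$, and put
\[
g=\sum_T\sum_{P\in T^\ell}\min\{c_P,\delta\}|I_P|\phi_P,
\qquad\text{so that }\ \Sigma\le2\|f\|_2\|g\|_2 .
\]
Expand $\|g\|_2^2$. Pairs with disjoint $\omega_P^+,\omega_{P'}^+$ are orthogonal, and
$|I_P||I_{P'}||\av{\phi_P,\phi_{P'}}|\lesssim\int_{I_{P'}}w_{I_P}$ when
$|I_{P'}|\le|I_P|$. Pairs with $\omega_P=\omega_{P'}$ contribute $O(\Sigma)$ by Schur's
test. For fixed $P\in T^\ell$, the intervals $I_{P'}$ with
$\omega_P^+\subsetneq\omega_{P'}^+$ are disjoint and miss $I_T$, by \eqref{strong}. So the
other pairs contribute at most
\[
C\delta^2\sum_T\sum_{I\subset I_T\text{ dyadic}}\int_{\R\setminus I_T}w_I
\lesssim\delta^2\sum_T|I_T|\le\Sigma .
\]
Thus $\Sigma\lesssim\|f\|_2\Sigma^{1/2}$, which proves \eqref{energy}.

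A tile with $c_P>\delta$ belongs to some $T\in\mathcal T$, and either $P\in T^\ell$ or
$\xi_T\in\omega_P^+$. So a set of such tiles with $x\in I_P$ and disjoint $\omega_P^+$ has
at most
\[
n_\delta(x)=\sum_T\Big(\one_{I_T}(x)+\sum_{P\in T^\ell,\ c_P>\delta}\one_{I_P}(x)\Big)
\]
elements, and $\int n_\delta\lesssim\delta^{-2}\|f\|_2^2$ by \eqref{energy}. Applying this
at each level $2^k\delta$ gives $\B_\delta^\PP\le\sum_{k\ge0}2^{k+1}\delta\,n_{2^k\delta}$,
and the last claim follows.
\end{proof}

For a tree $T$, list the tiles of $T(x)=\{P\in T:x\in I_P\}$ by increasing $|\omega_P|$. A
\emph{segment} is a set of consecutive tiles in this list. Put
\[
\W^T_\lambda(x)=\sup\sum_i\Big(\Big|\sum_{P\in\mathbf s_i\cap T^\ell}F_{\omega_P}(x)\Big|-\lambda\Big)_+,
\]
where the supremum is over families of disjoint segments $\mathbf s_i$ of $T(x)$.

\begin{lemma}\label{lemtree}
For every tree $T$ and $\delta>0$,
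\begin{equation}\label{tree1}
\int\W_\delta^T\lesssim\delta|I_T|+\delta^{-1}\mathcal E_\delta(T^\ell).
\end{equation}
If $\size(T)\le\delta$, then for $K\ge1$
\begin{equation}\label{tree2}
\int\W^T_{K\delta}\lesssim e^{-cK}\delta|I_T| .
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $|I_T|=1$. For $k\ge0$ let $\mathcal I_k$ be the set of spatial intervals
of $T$ of length $2^{-k}$, and let $\Omega_k$ be their union. Let $\omega_k\ni\xi_T$ have
length $2^k$. If $\xi_T\in\omega_k^-$, put $F_k=e_{-\xi_T}F_{\omega_k}$ and
$c_I=c_{I\times\omega_k}$ for $I\in\mathcal I_k$. Otherwise put $F_k=0$ and $c_I=0$. Up to
a unimodular factor, the sums in $\W^T_\lambda$ are sums of consecutive terms
$F_k\one_{\Omega_k}$. If $\xi_T\in\omega_k^-$, the support of $\varphi_{\omega_k}$ is at
distance comparable to $2^k$ from $\xi_T$. Therefore $F_k=2^{-k}G_k'$, with
\begin{equation}\label{FG}
|G_k|+|F_k|+2^{-k}|F_k'|\lesssim c_I\qquad\text{on }I\in\mathcal I_k .
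\end{equation}

Let $\Omega_k'$ be the union of the $I\in\mathcal I_k$ with $c_I\le\delta$, and let
$a_k^2$ be the sum of $c_I^2|I|$ over these $I$. Take a smooth $\chi_k$ which vanishes off
$\Omega'_k$, equals one at distance at least $2^{-k-1}$ from the complement of
$\Omega'_k$, and satisfies $|\chi_k^{(i)}|\lesssim2^{ik}$ for $i\le2$. Put
$H_k=2^{-k}(\chi_kG_k)'$.

The difference $F_k\one_{\Omega_k}-H_k$ is $O(c_I)$ on $I\in\mathcal I_k$. It vanishes
there if $I$ and both of its neighbors lie in $\Omega_k'$. Suppose a neighbor of
$I\in\mathcal I_k$ is not in $\mathcal I_k$. Then either $I$ touches an endpoint of $I_T$,
or $I$ is adjacent to a maximal dyadic $J\subset I_T$ outside $\bigcup_l\mathcal I_l$, with
$|J|\ge|I|$. These $J$ are disjoint, so the total length of such $I$, over all $k$, is at
most $8$. Consequently
\begin{equation}\label{err}
\sum_k\|F_k\one_{\Omega_k}-H_k\|_1\lesssim\delta+\sum_{c_I>\delta}c_I|I| .
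\end{equation}

Let $E_l$ be the conditional expectation on dyadic intervals of length $2^{-l}$. By
\eqref{FG},
\[
\|H_k-E_lH_k\|_2\lesssim2^{k-l}a_k\quad(l\ge k),\qquad
\|E_lH_k\|_2\lesssim2^{(l-k)/2}a_k\quad(l\le k).
\]
The first bound uses the estimate for $H_k'$. The second holds because the mean of $H_k$
over an interval $[y,z)$ of length $2^{-l}$ is $2^{l-k}\chi_kG_k|_y^z$. Put $U=\sum_kH_k$
and $U_l=\sum_{k<l}H_k$. Then $E_0U=0$, and both $\|U_l-E_lU\|_2$ and
$\|E_{l+1}U-E_lU\|_2$ are $\lesssim\sum_k2^{-|k-l|/2}a_k$. Hence
\begin{equation}\label{mart}
\|U\|_2^2+\sum_{l\ge0}\|U_l-E_lU\|_2^2\lesssim\sum_ka_k^2 .
\end{equation}
Let $\nu_\mu(x)$ be the largest number of nonoverlapping increments of $(E_lU(x))_l$ with
modulus greater than $\mu$. The martingale jump inequality \cite{PX,JSW} states that
$\int\nu_\mu\lesssim\mu^{-2}\|U\|_2^2$. Since $(s-\delta/2)_+\le s^2/\delta$,
\[
\W^T_\delta\le\sum_k|F_k\one_{\Omega_k}-H_k|+\int_{\delta/2}^\infty\nu_\mu\,d\mu
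+\frac C\delta\sum_l|U_l-E_lU|^2 .
\]
Now \eqref{err} and \eqref{mart} give \eqref{tree1}.

Suppose $\size(T)\le\delta$, and let $J\subset I_T$ be dyadic. The set
$T_J=\{P\in T:I_P\subset J\}$ is empty or a tree with the same point $\xi_T$, so
$\int\W_\delta^{T_J}\lesssim\delta|J|$ by \eqref{tree1}. Define $W$ on $J$ like
$\W^T_\delta$, using only the tiles with $I_P\supsetneq J$. At most one segment contains
tiles of both kinds, so
\[
W\le\W_\delta^T\le W+\W_\delta^{T_J}+\delta\qquad\text{on }J.
\]
By \eqref{FG}, the oscillation of $W$ on $J$ is
$\lesssim\sum_{2^{-k}>|J|}2^k|J|\delta\lesssim\delta$. Thus the mean of $\W^T_\delta$ on
$I_T$ and its dyadic BMO norm there are $O(\delta)$. Since
$\W^T_{K\delta}\le(\W^T_\delta-(K-1)\delta)_+$, the John--Nirenberg inequality gives
\eqref{tree2}.
\end{proof}

\section{Proof of Proposition \ref{propmodel}}\label{secpf}

Fix $\delta>0$ and put $\delta_k=2^{-k}\delta$. Apply Lemma \ref{lemselect} to $\PP$ at
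level $\delta_0$, then to the remainder at level $\delta_1$, and so on. Let $\mathcal T_k$
be the family of trees removed at level $\delta_k$, and $\PP_k$ its union. Each $\PP_k$ is
convex, and $\size(\PP_k)\le2\delta_k$ for $k\ge1$. Tiles that are never removed have
$c_P=0$ and can be ignored.

\subsection{Rays and trees}
Fix $x$ and disjoint intervals $\tau_j=[a_j,b_j)$. Consider the \emph{rays}
\[
\mathbf r_j=\{P:\ x\in I_P,\ a_j\in\omega_P,\ |\omega_P|\le|\tau_j|\},
\]
listed by increasing $|\omega_P|$. They are pairwise disjoint: if $a_i<a_j$ both lie in
$\omega$, then $|\tau_i|\le a_j-a_i<|\omega|$.

If a tree $T$ meets $\mathbf r_j$, then $\mathbf r_j\cap T$ is a segment of $T(x)$. Let
$P^*$ be its first tile. For each of its other tiles $P$, the points
$a_j,\xi_T\in\omega_{P^*}$ lie in the same half of $\omega_P$. Therefore
\begin{equation}\label{ray}
R^T_{\tau_j}(x)=\sum_{P\in\mathbf s_{j,T}\cap T^\ell}F_{\omega_P}(x)+\rho_{j,T},
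\end{equation}
where $\mathbf s_{j,T}$ is $\mathbf r_j\cap T$, with $P^*$ deleted if
$a_j\in\omega_{P^*}^+$. The remainder $\rho_{j,T}$ vanishes unless $a_j\in\omega^-_{P^*}$
and $\xi_T\in\omega^+_{P^*}$, and then it equals $F_{\omega_{P^*}}(x)=O(c_{P^*})$. In that
case $\xi_T\in\tau_j$. So each tree has at most one nonzero remainder.

\subsection{Trees of large size}
Let $n(x)=\sum_{T\in\mathcal T_0}\one_{I_T}(x)$, and let $m_j$ be the number of trees of
$\mathcal T_0$ meeting $\mathbf r_j$. In both $\mathbf r_j$ and $T(x)$, the successor of a
tile is obtained by passing to the parent frequency interval. Hence a nonempty
$\mathbf r_j\cap T$ contains the last tile of $\mathbf r_j$ or the last tile of $T(x)$. The
rays are disjoint and so are the trees. It follows that $\sum_j(m_j-1)_+\le n(x)$.

There are at most $n(x)$ nonzero remainders, and their tiles have disjoint right halves.
So $\sum_{j,T}|\rho_{j,T}|\lesssim\delta n(x)+\B^\PP_\delta(x)$. Sum \eqref{ray} over
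$T\in\mathcal T_0$, and bound each segment sum $z$ by $(|z|-\delta)_++\delta$. We obtain
\[
\V_\delta^{\PP_0}\lesssim\sum_{T\in\mathcal T_0}\W^T_\delta+\delta n+\B_\delta^\PP .
\]
By \eqref{tree1} and Lemma \ref{lemselect},
\begin{equation}\label{large}
\int\V_\delta^{\PP_0}\lesssim\delta^{-1}\|f\|_2^2 .
\end{equation}

\subsection{Trees of small size}
Let $k\ge1$. Enlarge each $T\in\mathcal T_k$ to the tree
$\widetilde T=\{P\in\PP_k:P\le P_T\}$. If the first tile of $\mathbf r_j\cap\PP_k$ lies in
$T$, then all of $\mathbf r_j\cap\PP_k$ lies in $\widetilde T$. So
$R^{\PP_k}_{\tau_j}(x)=R^{\widetilde T}_{\tau_j}(x)$ for a single $T$, and the remainder in
\eqref{ray} is $O(\delta_k)$. For $L$ at least an absolute constant $L_0$, this gives
$\V^{\PP_k}_{L\delta_k}\le\sum_{T\in\mathcal T_k}\W^{\widetilde T}_{L\delta_k/2}$. By
\eqref{tree2} and \eqref{energy},
\[
\int\V^{\PP_k}_{L\delta_k}\lesssim e^{-cL}\delta_k^{-1}\|f\|_2^2 .
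\]
Use this with $2^{k/2}L$ in place of $L$, and note that $\sum_{k\ge1}2^{-k/2}<3$. We get
\begin{equation}\label{small}
\int\V^{\PP\setminus\PP_0}_{3L\delta}
\lesssim\sum_{k\ge1}2^ke^{-c2^{k/2}L}\,\frac{\|f\|_2^2}\delta
\lesssim e^{-cL}\frac{\|f\|_2^2}\delta,\qquad L\ge L_0 .
\end{equation}

\subsection{Conclusion}
Take $\delta=\lambda/(3L_0+1)$. Then \eqref{large}, \eqref{small} and the last claim of
Lemma \ref{lemselect} prove Proposition \ref{propmodel} for $K=0$, and hence for bounded $K$.

Let $K$ be large, and discard the tiles for which $I_P$ misses $\{K\M f\le\lambda\}$. This
preserves convexity and does not change the integral in question. By Lemma \ref{lemsize},
now $\size(\PP)\le\delta:=C\lambda/K\le\lambda$. Thus $\PP_0=\varnothing$ and
$\B^\PP_\lambda=0$. Apply \eqref{small} with $L=K/(3C)$ to finish the proof.\qed

\section{Proof of the sparse bounds}\label{secsparse}

Let $X$ be any symmetric norm. The operator $C_X$ is sublinear and commutes with
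translations and dilations. The quantity $C_Xf(x)$ is lower semicontinuous in $x$, and also
in $f\in L^1$, because $|S_\tau f|\le|\tau|\|f\|_1$.

\subsection{The nonlocal part}
For each interval $I$, let $\chi_I$ be the affine copy of a fixed smooth function with
$\one_{2I}\le\chi_I\le\one_{3I}$.

\begin{lemma}\label{lemtail}
For $f\in L^1$ and $x,x'\in\overline I$, we have $C_X((1-\chi_I)f)(x)\lesssim C_Xf(x')$.
\end{lemma}

\begin{proof}
Assume $|I|=1$ and put $g=(1-\chi_I)f$. Since $S_\tau(e_sf)=e_sS_{\tau-s}f$, Fourier
inversion gives $C_Xg\le(1+\|\widehat{\chi_I}\|_1)C_Xf$ everywhere. It remains to show that
$C_Xg(x)\lesssim C_Xg(x')$.

Let $o(\tau)=\sup_{\tau'\subset\tau}|S_{\tau'}g(x')|$. For disjoint $\tau_j$ we have
$\|(o(\tau_j))_j\|_X\le C_Xg(x')$. If $\tau=[a,b)$ and $|\tau|\le1$, integration by parts
gives
\begin{equation}\label{short}
|S_\tau g(x)|=\Big|\int_a^be_\xi(x-x')\,\partial_\xi\big[S_{[a,\xi)}g(x')\big]\,d\xi\Big|
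\le(1+2\pi)\,o(\tau).
\end{equation}
This handles the intervals of length at most one. For the others, write
$S_\tau g(x)=u(b)-u(a)$, where
\[
u(\xi)=\int g(y)\frac{e_\xi(x-y)}{2\pi i(x-y)}\,dy .
\]
Let $\kappa$ be a Schwartz function with $\int\kappa=1$ and $\widehat\kappa$ supported in
$(-\frac12,\frac12)$. Since $g(y)=0$ for $|x-y|<\frac12$, we have $u*\kappa=0$. So, by
\eqref{short},
\[
|u(a)|\le\int|\kappa(s)||u(a)-u(a-s)|\,ds
\lesssim\sum_{m\in\Z}\frac{o([a+m,a+m+1))}{(1+|m|)^2}.
\]
The left endpoints $a_j$ of disjoint intervals longer than one are $1$-separated. Thus, for
each $m$, the intervals $[a_j+m,a_j+m+1)$ are disjoint, and
$\|(u(a_j))_j\|_X\lesssim C_Xg(x')$. The same holds for the right endpoints.
\end{proof}

\subsection{The iteration argument}

\begin{lemma}\label{lemiter}
Suppose that for every interval $Q$ and every bounded $f$ supported in $3Q$,
\begin{equation}\label{local}
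|\{x\in Q:C_Xf(x)>K\av f_{3Q,Y}\}|\le\tfrac12|Q| .
\end{equation}
Then \eqref{sparse} holds with constant $CK$ and $\eta=\frac16$. For bounded compactly
supported $f$, a bound with the same constants holds a.e.\ on $\R$.
\end{lemma}

\begin{proof}
Take $Q$ open. The set in \eqref{local} is open; let $\mathcal I_Q$ be the family of its
components. Each $I\in\mathcal I_Q$ has an endpoint $x'\in Q$, and
$C_Xf(x')\le K\av f_{3Q,Y}$ there. By Lemma \ref{lemtail},
\[
\one_QC_Xf\le CK\av f_{3Q,Y}\one_Q+\sum_{I\in\mathcal I_Q}\one_IC_X(\chi_If).
\]
The function $\chi_If$ is supported in $3I\subset3Q$ and is dominated by $|f|$, so we may
iterate. The $n$-th generation has total length at most $2^{-n}|Q|$, so almost every point
lies in finitely many generations. The sets $I\setminus\bigcup\mathcal I_I$ are disjoint
subsets of $Q$ of measure at least $|I|/2$. Hence the triples of all the intervals produced
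form a $\frac16$-sparse collection for which \eqref{sparse} holds.

If $f$ is supported in $Q_0$, apply this to $Q_0$ and to the two components of each
$3^{k+1}Q_0\setminus3^kQ_0$, $k\ge0$. These intervals partition $\R$, and their triples
contain $Q_0$.
\end{proof}

If $\av f_{3Q,\Psi}\le\frac16$, then $\int_{3Q}\Psi(|f|)\le\frac12|Q|$ by convexity. So
Lemma \ref{lemweak} gives \eqref{local} for $C_\Phi$, with $Y=L^\Psi$ and $K=Cr$. This
proves \eqref{mainbound} and the implication (iii)$\Rightarrow$(i) of Theorem
\ref{thmmain}, since inclusions of Banach function spaces are continuous. The sufficiency
in Theorem \ref{thmlor} follows in the same way.

Now suppose that $C_Xf<\infty$ a.e.\ on $(0,1)$ for all $f\in Y$. For $\varepsilon>0$, the
sets $\{f\in Y:|(0,1)\cap\{C_Xf>n\}|\le\varepsilon\}$, $n\ge1$, are closed and cover $Y$.
Baire's theorem and sublinearity give Banach's continuity principle:
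\begin{equation}\label{banach}
\lim_{K\to\infty}\ \sup_{\|f\|_Y\le1}|\{x\in(0,1):C_Xf(x)>K\}|=0 .
\end{equation}
After rescaling $3Q$ to $(0,1)$, this gives \eqref{local}. The sufficiency in Theorem
\ref{thmgen} follows.

\section{Proof of the necessity statements}\label{secnec}

We repeatedly separate functions in frequency. Let $f_1,\dots,f_m\in L^1$ and
$f^{(R)}=\sum_ie_{iR}f_i$. For each $i$, let $\{\tau_{ij}\}_j$ be a finite disjoint family.
The Riemann--Lebesgue lemma, applied on the intervals $\tau_{ij}+iR$, gives for every $x$
\begin{equation}\label{concat}
\liminf_{R\to\infty}C_Xf^{(R)}(x)\ge\big\|\big(S_{\tau_{ij}}f_i(x)\big)_{i,j}\big\|_X .
\end{equation}
If the right side can be made larger than $L$ at each point of a bounded set, then for
large $R$ we have $C_Xf^{(R)}>L$ on at least half of that set, by Fatou's lemma.

\subsection{Completion of the proof of Theorem \ref{thmgen}}
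The maximal operator built from $Y$-averages need not be bounded in measure on $Y$, so
finiteness cannot be read off from \eqref{sparse} directly. We argue by contradiction and
build a function that would require too many intervals.

Suppose that $C_X$ has a $Y$-sparse bound, but $C_XF=\infty$ on a subset of $(0,1)$ of
measure $2\alpha>0$, for some $F\in Y$. In this subsection, constants may depend on $F$,
$Y$, $K$ and $\eta$. The dyadic conditional expectations of $F$ converge to $F$ in $L^1$
and have $Y$-norm at most $\|F\|_Y$ \cite[Chapter 2]{BS}. By semicontinuity and Chebyshev's
inequality, for every $L$ there are a step function $u$ on $(0,1)$ and a finite union
$G\subset(0,1)$ of closed dyadic intervals such that
\begin{equation}\label{seed}
\|u\|_Y\le C,\qquad|G|\ge\alpha,\qquad C_Xu>L\text{ on }G,\qquad|u|\le C\text{ near }G .
\end{equation}

Fix a large integer $N$. An \emph{$s$-cell} is an interval $[js,(j+1)s)$, $j\in\Z$. Start
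with $\ell_1=1$ and $A_1=[0,1)$. At step $k=1,\dots,N$ we are given a union $A_k$ of
$\ell_k$-cells. Take $u_k$ and $G$ as in \eqref{seed}, with
\[
L=L_k=N^3b_k,\qquad b_k=1+\sum_{i<k}\|u_i\|_\infty .
\]
Place affine copies of $u_k$ and $G$ on each $\ell_k$-cell of $A_k$. Let $U_k$ be the sum
of the copies of $u_k$, and $G_k$ the union of the copies of $G$. Choose
$\sigma_k=2^{-m}\ell_k<\ell_k$ so small that $G_k$ is a union of $\sigma_k$-cells, up to
endpoints, and $|U_k|\le C$ within distance $\sigma_k$ of $G_k$. Call the leftmost $N$-th
of each of these $\sigma_k$-cells a \emph{hole}. Let $H_k$ be the union of the middle
thirds of the holes. Remove the holes from $A_k$ to obtain $A_{k+1}$, and put
$\ell_{k+1}=\sigma_k/(3N)$. Then
\[
|A_k|\ge(1-1/N)^{N-1}\ge\tfrac13,\qquad|H_k|\ge\frac\alpha{9N}.
\]
Separating all the copies in frequency, we get a bounded $f$ with $|f|\le\sum_k|U_k|$ such
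that, for every $k$, $C_Xf>L_k$ on half of $H_k$.

Let $\mathcal S$ be as in \eqref{sparse} with $Q=(0,1)$. Sparseness gives
$\sum_{I\in\mathcal S}|I|\le C$. The families
$\mathcal S_k=\{I\in\mathcal S:\sigma_k\le|I|<\ell_k\}$ are disjoint, so we can fix $k$
with $\sum_{I\in\mathcal S_k}|I|\le C/N$. Each $I\in\mathcal S_k$ satisfies
$|I\cap H_k|\le|I|/N$, so $\mathcal S_k$ covers a part of $H_k$ of measure at most $C/N^2$.
For large $N$ there is therefore a set $Z\subset H_k$ with $|Z|\ge\alpha/(36N)$, on which
$C_Xf>L_k$, and which meets no interval of $\mathcal S_k$.

Let $I\in\mathcal S$ meet $Z$. We claim that $\av{U_i}_{I,Y}\le C$ for all $i\ge k$.
\begin{itemize}
\item If $|I|\ge\ell_i$, then $I$ meets at most $3|I|/\ell_i$ of the $\ell_i$-cells. The
normalized distribution function of $U_i$ on $I$ is then at most three times that of $u_i$.
So $\av{U_i}_{I,Y}\le3\|u_i\|_Y$, by the bound for dilations on $Y$ \cite[Chapter 3]{BS}.
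\item If $|I|<\ell_i$ and $i=k$, then $|I|<\sigma_k$, so $|U_k|\le C$ on $I$.
\item If $|I|<\ell_i$ and $i>k$, then $I$ lies in a hole of step $k$, where $U_i=0$.
\end{itemize}
The terms with $i<k$ contribute at most $Cb_k$, so $\av f_{I,Y}\le CNb_k$. Integrating
\eqref{sparse} over $Z$ gives $N^3b_k\cdot\alpha/(36N)\le CNb_k$. This is false for large
$N$. Theorem \ref{thmgen} is proved, and with it the equivalence of (i) and (ii) in Theorem
\ref{thmmain}.\qed

\subsection{Completion of the proof of Theorem \ref{thmmain}}
We use a version on the line of the Dirichlet kernel example of \cite[Section 2]{OSTTW}.
A \emph{bump} of height $h$, width $w$ and center $z$ is the function
$g=h\one_{[z-w/2,z+w/2)}$. If $\rho=|x-z|\ge w$, then
\begin{equation}\label{bump}
|S_\tau g(x)|\ge\frac{hw}{5\rho}\quad\text{for at least $\rho/w$ disjoint intervals }\tau .
\end{equation}
Indeed, $S_\tau g(x)=hw\int_\tau\frac{\sin\pi w\xi}{\pi w\xi}e_\xi(x-z)\,d\xi$. Take the
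$2\lfloor\rho/w\rfloor$ intervals $[\frac j{2\rho},\frac{j+1}{2\rho})$ contained in
$[-\frac1{2w},\frac1{2w}]$. For each of them the imaginary part has modulus at least
$2hw/(\pi^2\rho)$.

Let $h>0$ and let $n$ be a real number with $1\le n\le\frac14\Psi(h/5)$. Divide an interval
$J$ into $2m$ equal parts of length $nw$, and center a bump of height $h$ and width $w$ in
each. We call this a \emph{comb}; its support has measure $|J|/n$. For $x\in J$ and
$2\le i\le m$, some bump is centered at a distance in $((i-1)nw,inw]$ from $x$. The
function $\Theta(s)=s\Phi(h/(5s))$ is nonincreasing. So the increments $d$ supplied by
\eqref{bump} satisfy $\sum\Phi(|d|)\ge\sum_{i=2}^m\Theta(in)$. Substituting $t=h/(5s)$ in
\eqref{Psi} gives
\[
4n\le\Psi(h/5)\le\int_0^\infty\min\{1,\Theta(s)\}\,ds\le2n+n\sum_{i\ge2}\Theta(in).
\]
Thus $\sum\Phi(|d|)>1$ for every $x\in J$, once $m$ is large.

Assume (ii), so that \eqref{banach} holds. If \eqref{dini} fails, take $J=(0,1)$, $n=1$ and
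any $h>0$. By \eqref{concat} there is $f$ with $|f|\le h$ and $C_\Phi f>1$ on half of
$(0,1)$. Letting $h\to0$ contradicts \eqref{banach}.

If \eqref{dini} holds but some $F\in Y$ is not in $L^\Psi$, then
$\int\Psi(\varepsilon|F|/5)=\infty$ for every $\varepsilon>0$. So there is a simple
function $\sum h_k\one_{E_k}\le\varepsilon|F|$, with disjoint $E_k$, such that
\[
n_k:=\tfrac14\Psi(h_k/5)\ge1,\qquad\sum_kn_k|E_k|=1 .
\]
Partition $(0,1)$ into intervals $J_k$ of lengths $n_k|E_k|$. Put a comb with parameters
$h_k,n_k$ on $J_k$, and separate all the bumps in frequency. The modulus of the resulting
$f$ is equimeasurable with $\sum h_k\one_{E_k}$, so $\|f\|_Y\le\varepsilon\|F\|_Y$. But
$C_\Phi f>1$ on half of $(0,1)$, which again contradicts \eqref{banach}. Hence (ii) implies
(iii).\qed

\begin{remark}\label{remtwo}
Let $\Phi(t)=t^r$ with $2<r<3$, and take $n=1$ and $\Psi(h/5)=4$. The comb gives $f$ with
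$|f|\lesssim\sqrt{r-2}\,\one_{(0,1)}$ and $C_rf>1$ on half of $(0,1)$. The integral over
$(0,1)$ of the sum in \eqref{power} is at most
$6\int(\M|f|^2)^{1/2}\,\M\one_{(0,1)}\lesssim\sqrt{r-2}$. So the factor $(r-2)^{-1/2}$ is
necessary.
\end{remark}

\begin{remark}\label{remdoub}
Let $\Phi$ be a gauge such that $\Phi(t)/t^s$ is nondecreasing for some $s>2$, and
$\limsup_{t\to0}\Phi(2t)/\Phi(t)=\infty$. We show that $C_\Phi$ has no $L^\Psi$-sparse
bound. Fix $K$. Truncating Kolmogorov's example and using the equiconvergence of Fourier
series and integrals \cite{Zy}, we find a bounded $F$ on $(0,1)$ with $\|F\|_1<1$ and
$\sup_\tau|S_\tau F|>4K$ on half of $(0,1)$.

Choose $t$ with $\Phi(2t)\le1$ and $\Phi(2t)\ge\|F\|_\infty\Phi(t)$, and let
$n=\lceil1/\Phi(2t)\rceil$. Let $D$ be the $1$-periodization of
$2n\one_{[-1/(4n),1/(4n)]}$, so that $\widehat D(k)\ge2/\pi$ for $|k|\le n$. Put
$f(x)=tF(x)D(Rx)$. As $R\to\infty$,
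\[
\|f\|_1\to t\|F\|_1,\qquad|S_{\tau+kR}f(x)|\to t|\widehat D(k)||S_\tau F(x)| .
\]
For large $R$, on a quarter of $(0,1)$ there are thus $2n+1$ disjoint increments larger than
$2Kt$, so $C_\Phi f>K$ there. On the other hand, $|f|\le h:=2nt\|F\|_\infty$, and
\[
\int\Psi(|f|)\le t\,\frac{\Psi(h)}h\le1+th\int_0^t\frac{\Phi(v)}{v^3}\,dv
\le1+\frac{h\Phi(t)}{(s-2)t}\le1+\frac4{s-2}.
\]
So \eqref{banach} fails for $Y=L^\Psi$, and Theorem \ref{thmgen} applies.
\end{remark}

\subsection{Completion of the proof of Theorem \ref{thmlor}}
Let $p=r'$, and let constants depend on $r$. By Theorem \ref{thmgen} and the nesting of
Lorentz norms, it suffices to show that \eqref{banach} fails for $C_{r,p}$ and $Y=L^p$.
Fix $m$ and take $\varepsilon>0$ small in terms of $m$. Consider the bumps with centers
$z_i=(i-\frac12)/m$, widths $w_i=\varepsilon^i$ and heights $h_i=(mw_i)^{-1/p}$, for
$1\le i\le m$. Their supports are disjoint, so any modulated sum $f$ of them has
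$\|f\|_p=1$.

Let $x\in(0,1)$, and consider the indices with $\rho_i=|x-z_i|\ge1/m$. By \eqref{bump},
the increments of all these bumps together satisfy $d_j^*\ge h_iw_i/(5\rho_i)$ for
$j\le n_i:=\rho_i/w_i$. For small $\varepsilon$, the ranges $(n_i/2,n_i]$ are long and
disjoint. Since $p/r-1=p-2$,
\[
\sum_jj^{p-2}(d_j^*)^p\gtrsim\sum_in_i^{p-1}\Big(\frac{h_iw_i}{\rho_i}\Big)^p
=\sum_i\frac1{m\rho_i}\gtrsim\log m .
\]
By \eqref{concat} we may arrange that $C_{r,p}f\gtrsim(\log m)^{1/p}$ on half of $(0,1)$.
Letting $m\to\infty$ shows that \eqref{banach} fails.\qed

\begin{thebibliography}{99}

\bibitem{An} N. Yu. Antonov, \emph{Convergence of Fourier series}, East J. Approx.
\textbf{2} (1996), 187--196.

\bibitem{BM} C. Benea and C. Muscalu, \emph{Sparse domination via the helicoidal method},
Rev. Mat. Iberoam. \textbf{37} (2021); arXiv:1707.05484.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators}, Academic Press,
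1988.

\bibitem{BFP} F. Bernicot, D. Frey and S. Petermichl, \emph{Sharp weighted norm estimates
beyond Calder\'on--Zygmund theory}, Anal. PDE \textbf{9} (2016), 1079--1113.

\bibitem{DDU} F. Di Plinio, Y. Q. Do and G. N. Uraltsev, \emph{Positive sparse domination
of variational Carleson operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{18} (2018);
arXiv:1612.03028.

\bibitem{DF} F. Di Plinio and A. Fragkos, \emph{The weak-type Carleson theorem via wave
packet estimates}, Trans. Amer. Math. Soc. \textbf{378} (2025), 1551--1592.

\bibitem{DL} F. Di Plinio and A. K. Lerner, \emph{On weighted norm inequalities for the
Carleson and Walsh--Carleson operator}, J. London Math. Soc. \textbf{90} (2014), 654--674.

\bibitem{FK} A. Fragkos and B. Krause, \emph{A real-variable proof of the weak-type
Carleson theorem}, arXiv:2612.43917.

\bibitem{Hy} T. Hyt\"onen, \emph{On Petermichl's dyadic shift and the Hilbert transform},
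C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 1133--1136.

\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump
inequalities in harmonic analysis}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6711--6742.

\bibitem{Ko} S. V. Konyagin, \emph{On everywhere divergence of trigonometric Fourier
series}, Sb. Math. \textbf{191} (2000), 97--120.

\bibitem{La} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math.
\textbf{217} (2017), 181--195.

\bibitem{LT} M. Lacey and C. Thiele, \emph{A proof of boundedness of the Carleson
operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

\bibitem{Le} A. K. Lerner, \emph{On pointwise estimates involving sparse operators},
New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{Lo} R. \L ochowski, \emph{On truncated variation of Brownian motion with drift},
Bull. Pol. Acad. Sci. Math. \textbf{56} (2008), 267--281.

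\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, \emph{A variation
norm Carleson theorem}, J. Eur. Math. Soc. \textbf{14} (2012), 421--464.

\bibitem{OA} OpenAI, \emph{Almost-everywhere Fourier convergence in $L\log L$}, preprint,
2026, \texttt{github.com/openai/math}.

\bibitem{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and
orthogonal series}, Probab. Theory Related Fields \textbf{77} (1988), 497--514.

\bibitem{Ur} G. Uraltsev, \emph{Variational Carleson embeddings into the upper 3-space},
arXiv:1610.07657.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric series}, 3rd ed., Cambridge University Press,
2002.

\end{thebibliography}
\end{document}
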